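\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[font={small,it}]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\norm}[1]{\lVert #1\rVert_2}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bm}{\boldsymbol m}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\qret}{q_{\mathrm{ret}}}
\newcommand{\qshr}{q_{\mathrm{shr}}}
\newcommand{\qadv}{q_{\mathrm{adv}}}

\title{Contextual Search and Bilateral Trade\\ from One Rank-One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

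\begin{document}
\maketitle

\begin{abstract}
Cosson, Fusco, Gupta, Leonardi, Paes Leme, and Russo recently proved that contextual search and contextual bilateral trade with one-bit feedback both admit $O(\sqrt d)$ regret. Their algorithm for trade is obtained from a Bayesian one through smoothing, Sion's minimax theorem, and discretization. We give a short, direct proof of both bounds, with no loss in the constants. We keep their quadratic potential and prove one inequality about its change under a rank-one update. Search then follows from a one-line identity, and trade from two elementary scalar estimates. The proof uses no posterior distributions, matrix concavity, or minimax theorem.

The resulting algorithm for trade is explicit and takes $O(d^2)$ operations per round. The Bayesian guarantees of Cosson et al.\ follow by changing the initial state.
\end{abstract}

\section{Introduction}\label{sec:intro}

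A learner who posts prices usually finds out whether an offer was accepted, and little else. We consider two standard models of this situation, in which the values at stake are unknown linear functions of public features. In each round $t$, an adversary presents a context $\bx_t\in\R^d$ with $\norm{\bx_t}\le1$, and the learner answers with a price $P_t\in\R$ and receives one bit. The learner suffers an unobserved loss $\ell_t$, and its \emph{regret} is $\sum_{t=1}^T\E[\ell_t]$.

\textbf{Contextual search.} One vector $\bz\in\R^d$ is hidden. The feedback and the loss are
\[
 Y_t=\sign(\bx_t^\top\bz-P_t),\qquad \ell_t=|\bx_t^\top\bz-P_t|.
\]
For $\norm{\bz}\le1$, Cosson et al.~\cite{Source} obtain regret $12\sqrt d$ with an explicit algorithm and a quadratic potential.

\textbf{Contextual bilateral trade.} Two vectors are hidden, $\bs$ for a seller and $\bb$ for a buyer, and both agents are offered the same price. The feedback says whether they traded, and the loss is the gain from trade that was missed:
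\[
 Y_t=\mathbf1\{\bx_t^\top\bs\le P_t\le\bx_t^\top\bb\},\qquad
 \ell_t=(\bx_t^\top\bb-\bx_t^\top\bs)_+\,(1-Y_t).
\]
For $\norm{\bs},\norm{\bb}\le1$, the same paper lowers the best known regret from $O(d\,6^d)$ to $2^{12}\sqrt d+1$. This is the difficult part of their result. The proof establishes the concavity of a matrix function and a ``trade or information'' inequality for arbitrary priors. It then smooths a discontinuous game, applies Sion's theorem, and discretizes the resulting strategy. This shows that a good distribution over prices and updates exists in each round, without identifying one. Can we write such a distribution down and check it directly?

\subsection{Results}

We give such a distribution, and we derive all four upper bounds of \cite{Source} from one lemma. The algorithms are different from theirs, while the models and hypotheses are the same.

\paragraph{Worst-case guarantees.} For hidden vectors in the unit ball, adaptive contexts, and every horizon, we prove regret $12\sqrt d$ for search (Theorem~\ref{thm:search}) and $3456\sqrt d$ for trade (Theorem~\ref{thm:trade}). Both algorithms use $O(d^2)$ arithmetic operations per round and store $O(d^2)$ real numbers. To our knowledge, no efficient algorithm with optimal regret was previously known for this trade problem. The order $\sqrt d$ is optimal by standard lower bounds, for which see \cite[Appendix~E]{Source}.

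\paragraph{Bayesian guarantees.} Suppose instead that the hidden vectors are drawn from a prior with finite second moments. The same two algorithms, started from another state, satisfy the trace-square-root bounds in Table~\ref{tab:results}. They need only the mean and covariance of each hidden vector.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Setting & Result & Search & Bilateral trade\\
\hline
Worst case & \cite{Source} & $12\sqrt d$ & $4096\sqrt d+1$ (via minimax)\\
 & \textbf{This paper} & $12\sqrt d$ & $3456\sqrt d$ (explicit)\\
\hline
Bayesian & \cite{Source} & $24\Tr\sqrt\Sigma$ & $2048(\Tr\sqrt{\Sigma_S}+\Tr\sqrt{\Sigma_B})$\\
 & \textbf{This paper} & $14\Tr\sqrt\Sigma$ & $2016(\Tr\sqrt{\Sigma_S}+\Tr\sqrt{\Sigma_B})$\\
\hline
\end{tabular}
\caption{Regret bounds. The matrices $\Sigma,\Sigma_S,\Sigma_B$ are the prior covariances of $\bz,\bs,\bb$.}
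\label{tab:results}
\end{table}

For search, our argument is a shortened form of the one in \cite{Source}. The main simplification is for trade.

\subsection{Our Techniques}

\subsubsection{Our Algorithms}

As in \cite{Source}, the learner tracks a hidden vector $\bz$ with a \emph{state} $(\bm,R)$, made of an estimate $\bm\in\R^d$ and a matrix $R\succ0$. A vector $\bx\ne0$ determines a \emph{scale} $r$, which the learner knows, and a \emph{normalized error} $u$, which it does not:
\begin{equation}\label{eq:ru}
 r=\norm{R\bx},\qquad u=\frac{\bx^\top(\bz-\bm)}{r}.
\end{equation}
States change in only one way. For $\alpha>-1$ and $\beta\in\R$, the \emph{$(\alpha,\beta)$-step along $\bx$} replaces $(\bm,R)$ with the state $(\bm_+,R_+)$ given by
\begin{equation}\label{eq:step}
 R_+^{-1}=R^{-1}+\frac{\alpha}{r}\,\bx\bx^\top,\qquad \bm_+=\bm+\beta R_+\bx.
\end{equation}
An algorithm is therefore a random price together with a table that assigns a step to each outcome. Our table for trade has three entries.

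\subsubsection{Analyses via a Rank-One Inequality}\label{sec:potential}

We use the nonnegative potential introduced in \cite{Source},
\[
 \Phi(\bm,R,\bz)=\Tr R+(\bz-\bm)^\top R^{-1}(\bz-\bm).
\]
The next lemma reduces each round to a question about quadratics in one variable. It is a single application of the Sherman--Morrison formula, carried out in Appendix~\ref{app:step}.

\begin{lemma}[Rank-one inequality]\label{lem:step}
Let $0<\norm{\bx}\le1$ and $\alpha>-1$. The step \eqref{eq:step} gives $R_+\succ0$ and takes $O(d^2)$ operations. For every $\bz\in\R^d$,
\[
 \Phi(\bm,R,\bz)-\Phi(\bm_+,R_+,\bz)\ \ge\ r\,q_{\alpha,\beta}(u),
 \qquad
 q_{\alpha,\beta}(u):=\alpha(1-u^2)+2\beta u-\frac{\alpha^2+\beta^2}{1+\alpha}.
\]
\end{lemma}

The corresponding identity in \cite{Source} concerns their particular update for search, and it carries a factor $\norm{R\bx}/\bx^\top R\bx$. That factor would differ between a seller and a buyer. Lemma~\ref{lem:step} has no such factor, so the contributions of the two agents can simply be added.

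\paragraph{From one round to all rounds.} Let $\Phi_t$ be the potential before round $t$. For each problem we prove a one-round bound with some constant $C$. Since $\Phi_t\ge0$, taking expectations and summing shows that
\begin{equation}\label{eq:telescope}
 \E_t[\ell_t+C\Phi_{t+1}]\le C\Phi_t\ \text{ for all }t
 \qquad\Longrightarrow\qquad
 \sum_{t=1}^T\E[\ell_t]\le C\Phi_1 .
\end{equation}

\paragraph{The two initial states.} If $\bz$ has prior mean $\bmu$ and covariance $\Sigma\ne0$, the \emph{Bayesian start} is $\bm=\bmu$ and $R=\sqrt\Sigma+\lambda I_d$, where $\lambda=\Tr\sqrt\Sigma/(3d)$. It satisfies
\begin{equation}\label{eq:bayes-start}
 \E[\Phi(\bm,R,\bz)]=\Tr R+\Tr(R^{-1}\Sigma)\le2\Tr\sqrt\Sigma+\lambda d=\tfrac73\Tr\sqrt\Sigma .
\end{equation}
(A hidden vector with zero covariance is known, and posting its value loses nothing in either problem. We set this case aside.) The \emph{adversarial start} is $\bm=0$ and $R=I_d/\sqrt d$. For $\norm{\bz}\le1$ it satisfies
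\begin{equation}\label{eq:adv-start}
 \Phi(\bm,R,\bz)=\sqrt d\,(1+\norm{\bz}^2)\le2\sqrt d .
\end{equation}

\paragraph{One half-line for each agent.} The gain from trade is the length of the interval of prices that both agents accept. We show that a suitable random price lets the buyer's potential alone pay for the part of this interval that lies in a half-line $[c,\infty)$. The key point is that $c$ can be placed well \emph{below} the estimate of the buyer's value. In the same way, the seller's potential pays for a half-line $(-\infty,c']$ that reaches well above the estimate of the seller's value. If the two half-lines cover $\R$, the entire gain is paid for. Otherwise the estimates are so far apart that a refusal of their midpoint reveals a large error, which pays for the round.

\subsection{Related Work}

The closest work is \cite{Source}. We take from it the potential, the scale $r$, the adversarial start, the use of updates that can enlarge $R$, and the choice between two symmetric prices in search. Its Bayesian analysis of trade also guided our algorithm. That analysis distinguishes well-separated from overlapping means and posts the midpoint in the first case. In the second, it bounds the probability of trade by an envelope with flat central pieces and inverse-square tails, using an auxiliary price at the edge of a central piece. Our random price has the same three features, and can be viewed as an explicit dual certificate for an inequality of that kind. What we add is the fixed table of steps and the covering by half-lines, which allow a check for each hidden pair separately.

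Online bilateral trade was formulated in \cite{CCCFL}, and its contextual version in \cite{GBCCP}. The $O(d\,6^d)$ bound is from \cite{Earlier}. That paper already uses random prices to hit the trading interval with probability proportional to its length, and it updates only after a trade. We do both in the overlapping case.

For search, geometric methods gave regret $O(d^4)$ \cite{PS} and then $O(d\log d)$ \cite{LPS}. Steps of the form \eqref{eq:step} descend from the second-order perceptron \cite{CCG} and the online Newton step \cite{HAK}. Cai et al.~\cite{Cai} use this form for inverse optimization, with a fixed $\alpha>0$ and another normalization. Gupta et al.~\cite{Revoke} store past updates and later revoke them, obtaining deterministic regret $\frac{51}{8}\sqrt d$ in a cutting-plane game. Their bound also applies to search, by posting the value of the queried point and returning the cut $Y_t\bx_t/\norm{\bx_t}$. It has a better constant than ours, at a cost per round that grows with $t$. Sakaue~\cite{Sakaue} extends revocation to search with noisy comparisons. These methods must be told on which side of the estimate the target lies, and a failed trade does not tell them.

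\subsection{Notation}

Vectors are bold, $a_+=\max\{a,0\}$, and $\sign(0)=1$. The length of an interval $I$ is $|I|$, and $[a,b]$ is empty when $a>b$. A context may depend on everything that happened in earlier rounds, but not on the learner's randomness in the current round. We write $\E_t$ for the expectation over this randomness, given the hidden vectors, the past, and $\bx_t$. When $\bx_t=0$, the learner posts $0$, loses nothing, and keeps its state. We therefore assume $\bx_t\ne0$, and we drop the subscript $t$ within a round.

\section{Contextual Search}\label{sec:search}

The learner posts one of two prices around its estimate and moves the estimate in the direction of the answer. It shrinks $R$ if the answer points back toward the estimate, and enlarges $R$ otherwise.

\begin{algorithm}[H]
\caption{Contextual Search}\label{alg:search}
\vspace{3pt}
Maintain a state $(\bm,R)$. In each round:
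\begin{enumerate}
 \item Receive $\bx$ and compute $r=\norm{R\bx}$.
 \item Choose $\varepsilon\in\{-1,1\}$ uniformly and post $P=\bx^\top\bm+\frac25\varepsilon r$.
 \item Observe $Y$ and take the $(-\varepsilon Y/6,\ Y/6)$-step along $\bx$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Contextual Search]\label{thm:search}
For every $\bz\in\R^d$, initial state, adaptive context strategy, and horizon, Algorithm~\ref{alg:search} has regret at most $6\Phi_1$. In particular:
\begin{enumerate}
 \item[(a)] from the Bayesian start, its regret averaged over the prior is at most $14\Tr\sqrt\Sigma$;
 \item[(b)] from the adversarial start, its regret is at most $12\sqrt d$ whenever $\norm{\bz}\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $Y=\sign(u-\frac25\varepsilon)$ and $\ell/r=Y(u-\frac25\varepsilon)$. The step satisfies $(\alpha^2+\beta^2)/(1+\alpha)\le\frac1{15}$, so
\[
 6\,q_{\alpha,\beta}(u)\ \ge\ 2Yu-\varepsilon Y(1-u^2)-\frac25
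 \ =\ \frac\ell r+\Bigl(\frac\ell r-\frac25\Bigr)+(-\varepsilon Y)\Bigl(\frac15-u^2\Bigr).
\]
The second term on the right has nonnegative mean because the two prices are $\frac45r$ apart. So does the third, because $\E_t[-\varepsilon Y]=\mathbf1\{-\frac25\le u<\frac25\}$ and $(\frac25)^2<\frac15$. Lemma~\ref{lem:step} now gives $6\,\E_t[\Phi_t-\Phi_{t+1}]\ge\E_t[\ell]$. The theorem follows from \eqref{eq:telescope}, \eqref{eq:bayes-start}, and \eqref{eq:adv-start}.
\end{proof}

\section{Contextual Bilateral Trade}\label{sec:trade}

The learner keeps one state for each agent, and the potential is
\[
 \Phi_t=\Phi(\bm_S,R_S,\bs)+\Phi(\bm_B,R_B,\bb).
\]
\emph{The buyer's steps are taken along $\bx$, and the seller's along $-\bx$.} Let $S=\bx^\top\bs$ and $B=\bx^\top\bb$ be the values, and let $\hat S=\bx^\top\bm_S$ and $\hat B=\bx^\top\bm_B$ be their estimates. The scales and normalized errors \eqref{eq:ru} of the two agents then satisfy
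\begin{equation}\label{eq:values}
 S=\hat S-r_Su_S,\qquad B=\hat B+r_Bu_B.
\end{equation}
Thus $u_j>0$ means that agent $j$ is more willing to trade than estimated. We use the following three steps. The last column comes from substituting into the definition of $q_{\alpha,\beta}$, with $v=u+\frac12$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{lcl}
\hline
\text{Step} & (\alpha,\beta) & 9\,q_{\alpha,\beta}(u)\\
\hline
\textsc{Retreat} & (-\frac19,-\frac19) & 9\qret(u)=u^2-2u-\frac54=(u-1)^2-\frac94\\
\textsc{Shrink} & (\frac19,-\frac1{18}) & 9\qshr(u)=\frac78-u-u^2=\frac98-v^2\\
\textsc{Advance} & (-\frac19,\frac13) & 9\qadv(u)=u^2+6u-\frac94=v^2+5(v-1)\\
\hline
\end{array}
\]

\subsection{Well-Separated Estimates}

When the estimates are far apart, the learner posts their midpoint. After a refusal both states retreat, and the agent who refused pays for both steps. The learner need not know which agent that was.

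\begin{lemma}[A refused midpoint pays]\label{lem:midpoint}
If $\hat B-\hat S\ge\frac32(r_S+r_B)$ and $P=(\hat S+\hat B)/2\notin[S,B]$, then
\[
 r_S\,\qret(u_S)+r_B\,\qret(u_B)\ \ge\ \frac{(B-S)_+}{27}.
\]
\end{lemma}

\begin{proof}
Let $\delta=(\hat B-\hat S)/2$, so that $r_S+r_B\le\frac43\delta$. By \eqref{eq:values}, the agents' surpluses are $P-S=\delta+r_Su_S$ and $B-P=\delta+r_Bu_B$. Some agent $i$ has negative surplus; call the other agent $j$. The surpluses sum to $B-S$, so
\[
 -r_iu_i>\delta,\qquad (B-S)_+\le\delta+r_j|u_j|.
\]
For agent $i$ we use $(u-1)^2\ge-4u$. For agent $j$ we use $(u-1)^2\ge\frac13|u|-\frac12$, which holds because $|u|\le1+|u-1|\le\frac32+\frac12(u-1)^2$. Together they give
\[
 9r_i\,\qret(u_i)+9r_j\,\qret(u_j)\ \ge\ 4\delta+\frac{r_j|u_j|}{3}-\frac{11}4(r_S+r_B)\ \ge\ \frac{\delta+r_j|u_j|}{3}.\qedhere
\]
\end{proof}

\subsection{Overlapping Estimates}

In the remaining rounds the learner probes one agent. Let $U$ be uniform on $[-1,1]$, and define the \emph{probe}
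\begin{equation}\label{eq:probe}
 \zeta=U,\qquad \zeta=1,\qquad\text{or}\qquad \zeta=1/|U|,\qquad\text{each with probability }\tfrac13.
\end{equation}
The prices used to probe the seller and the buyer are, respectively,
\begin{equation}\label{eq:prices}
 P_S(\zeta)=\hat S-r_S(\zeta-\tfrac12),\qquad P_B(\zeta)=\hat B+r_B(\zeta-\tfrac12).
\end{equation}
By \eqref{eq:values}, agent $j$ accepts $P_j(\zeta)$ exactly when $\zeta\le u_j+\frac12$. The other agent accepts exactly when $\zeta$ is at least some threshold. Hence the set of probes in $[-1,\infty)$ that lead to trade is either empty or a closed interval with right endpoint $u_j+\frac12$.

After a trade, the probed state shrinks if $\zeta<1$ and advances if $\zeta\ge1$. The uniform part of the probe pays for the trading interval below $1$, and the tail pays for the rest. Shrinking can raise the potential when the interval extends past $1$, but then the interval contains the atom at $1$, which covers the increase.

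\begin{lemma}[A probe pays for its interval]\label{lem:probe}
Let $q_\zeta=\qshr$ for $\zeta<1$ and $q_\zeta=\qadv$ for $\zeta\ge1$. If $I=[w,v]$ with $-1\le w\le v=u+\frac12$, then
\[
 \E\bigl[q_\zeta(u)\,\mathbf1\{\zeta\in I\}\bigr]\ \ge\ \frac{|I|}{432}.
\]
\end{lemma}

\begin{proof}
Let $L=|I\cap[-1,1]|$ and $L'=|I\cap[1,\infty)|$. If $\zeta\in I$ and $\zeta\ge1$, then $v\ge\zeta\ge1$, so $9\qadv(u)\ge v^2\ge\zeta^2$. The variable $U$ has density $\frac12$ on $[-1,1]$, and $1/|U|$ has density $\zeta^{-2}$ on $[1,\infty)$. The three parts of \eqref{eq:probe} therefore give, in order,
\[
 27\,\E\bigl[q_\zeta(u)\,\mathbf1\{\zeta\in I\}\bigr]\ \ge\ \frac L2\Bigl(\frac98-v^2\Bigr)+v^2\,\mathbf1\{1\in I\}+L'.
\]
The first two terms sum to at least $L/16$. If $1\in I$, this holds because $L\le2$. If $1\notin I$, it holds because either $L=0$ or $|v|\le1$. The right side is thus at least $(L+L')/16=|I|/16$.
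\end{proof}

\subsection{Bayesian and Adversarial Bilateral Trade}

\begin{algorithm}[H]
\caption{Contextual Bilateral Trade}\label{alg:trade}
\vspace{3pt}
Maintain states $(\bm_S,R_S)$ and $(\bm_B,R_B)$. In each round:
\begin{enumerate}
 \item Receive $\bx$ and compute $\hat S=\bx^\top\bm_S$, $\hat B=\bx^\top\bm_B$, $r_S=\norm{R_S\bx}$, and $r_B=\norm{R_B\bx}$.
 \item If $\hat B-\hat S\ge\frac32(r_S+r_B)$, post $(\hat S+\hat B)/2$. If the trade \emph{fails}, apply \textsc{Retreat} to both states.
 \item Otherwise, choose an agent $j$ uniformly, independently draw $\zeta$ from \eqref{eq:probe}, and post the price $P_j(\zeta)$ of \eqref{eq:prices}. If the trade \emph{succeeds}, apply to state $j$ the step \textsc{Shrink} when $\zeta<1$ and \textsc{Advance} when $\zeta\ge1$.
\end{enumerate}
Steps are along $-\bx$ for the seller and along $\bx$ for the buyer. No other updates are made.
\end{algorithm}

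\begin{theorem}[Bilateral Trade]\label{thm:trade}
For all $\bs,\bb\in\R^d$, initial states, adaptive context strategies, and horizons, Algorithm~\ref{alg:trade} has regret at most $864\,\Phi_1$. In particular:
\begin{enumerate}
 \item[(a)] for any joint prior with finite second moments, if each agent is given the Bayesian start of its marginal, the regret averaged over the prior is at most $2016(\Tr\sqrt{\Sigma_S}+\Tr\sqrt{\Sigma_B})$;
 \item[(b)] if both agents are given the adversarial start, the regret is at most $3456\sqrt d$ whenever $\norm{\bs},\norm{\bb}\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that the midpoint is posted. If the trade succeeds, there is no loss and no update. If it fails, Lemmas~\ref{lem:step} and~\ref{lem:midpoint} give $\Phi_t-\Phi_{t+1}\ge\ell_t/27$.

In any other round $\hat B-\hat S<\frac32(r_S+r_B)$, so the half-lines
\[
 J_S=(-\infty,\ \hat S+\tfrac32r_S],\qquad J_B=[\hat B-\tfrac32r_B,\ \infty)
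\]
cover $\R$. The map $P_j$ sends $[-1,\infty)$ onto $J_j$ and multiplies lengths by $r_j$. The set $I_j=\{\zeta\ge-1:P_j(\zeta)\in[S,B]\}$ therefore satisfies $r_j|I_j|=|[S,B]\cap J_j|$. As noted after \eqref{eq:prices}, $I_j$ is either empty, in which case probing $j$ changes nothing, or an interval of the form required by Lemma~\ref{lem:probe} with $u=u_j$. By that lemma and Lemma~\ref{lem:step},
\[
 \E_t[\Phi_t-\Phi_{t+1}]\ \ge\ \frac12\cdot\frac{|[S,B]\cap J_S|+|[S,B]\cap J_B|}{432}
 \ \ge\ \frac{(B-S)_+}{864}\ \ge\ \frac{\E_t[\ell_t]}{864}.
\]
So \eqref{eq:telescope} applies with $C=864$. Applying \eqref{eq:bayes-start} to each agent gives (a), and applying \eqref{eq:adv-start} to each agent gives (b).
\end{proof}

Each round takes at most two steps, and hence $O(d^2)$ operations. The algorithm of \cite{Source} draws its price from a finite set in each round. Appendix~\ref{app:finite} shows that ours can do so too, at the same additive cost of $1$.

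\section*{Disclosure of AI Usage}

This paper was written by an AI system. Its proofs have not been checked in a proof assistant.

\begin{thebibliography}{CFG{\etalchar{+}}26b}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[CCC$^+$21]{CCCFL}
N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, and S.~Leonardi.
A regret analysis of bilateral trade. In \emph{EC}, 2021. arXiv:2102.08754.

\bibitem[CCG05]{CCG}
N.~Cesa-Bianchi, A.~Conconi, and C.~Gentile.
A second-order perceptron algorithm. \emph{SIAM Journal on Computing}, 34(3), 2005.

\bibitem[CFG$^+$26a]{Earlier}
R.~Cosson, F.~Fusco, A.~Gupta, S.~Leonardi, R.~Paes Leme, and M.~Russo.
Contextual online bilateral trade. arXiv:2602.12903, 2026.

\bibitem[CFG$^+$26b]{Source}
R.~Cosson, F.~Fusco, A.~Gupta, S.~Leonardi, R.~Paes Leme, and M.~Russo.
Contextual search and bilateral trade with a trace-square-root potential. arXiv:2611.09615, 2026.

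\bibitem[CGG$^+$26]{Cai}
Y.~Cai, A.~Gupta, V.~Gupta, G.~Guruganesh, Y.~Jiang, C.~Liaw, A.~Mehta, R.~Paes Leme, G.~Velegkas, and D.~Wang.
Efficient online inverse optimization with $O(d)$ regret. arXiv:2609.13440, 2026.

\bibitem[GBC$^+$25]{GBCCP}
S.~Gaucher, M.~Bernasconi, M.~Castiglioni, A.~Celli, and V.~Perchet.
Feature-based online bilateral trade. In \emph{ICLR}, 2025. arXiv:2405.18183.

\bibitem[GGL$^+$26]{Revoke}
A.~Gupta, G.~Guruganesh, H.~Lin, V.~Mirrokni, R.~Paes Leme, and D.~P.~Woodruff.
Optimal and efficient online inverse optimization. arXiv:2610.08735, 2026.

\bibitem[HAK07]{HAK}
E.~Hazan, A.~Agarwal, and S.~Kale.
Logarithmic regret algorithms for online convex optimization. \emph{Machine Learning}, 69, 2007.

\bibitem[LPS21]{LPS}
A.~Liu, R.~Paes Leme, and J.~Schneider.
Optimal contextual pricing and extensions. In \emph{SODA}, 2021. arXiv:2003.01703.

\bibitem[PS18]{PS}
R.~Paes Leme and J.~Schneider.
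Contextual search via intrinsic volumes. In \emph{FOCS}, 2018. arXiv:1804.03195.

\bibitem[Sak26]{Sakaue}
S.~Sakaue.
Minimax-optimal small-loss regret in online convex optimization and applications to contextual search and online inverse optimization. arXiv:2611.27572, 2026.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

\begin{proof}
Let $\kappa=\bx^\top R\bx/r$. By Cauchy--Schwarz, $0<\kappa\le\norm{\bx}\le1$, and so $1+\alpha\kappa>0$. Every eigenvalue of $R^{1/2}(R^{-1}+\frac\alpha r\bx\bx^\top)R^{1/2}$ equals $1$ or $1+\alpha\kappa$, so $R_+$ exists and is positive definite. The Sherman--Morrison formula gives
\[
 R_+=R-\frac{\alpha\,(R\bx)(R\bx)^\top}{r(1+\alpha\kappa)},
 \qquad\text{whence}\qquad
 \Tr R-\Tr R_+=\frac{\alpha r}{1+\alpha\kappa},\qquad
 \bx^\top R_+\bx=\frac{\kappa r}{1+\alpha\kappa}.
\]
The first formula computes the step in $O(d^2)$ operations. Since $\bz-\bm_+=(\bz-\bm)-\beta R_+\bx$ and $\bx^\top(\bz-\bm)=ru$, expanding the quadratic form gives
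\[
 (\bz-\bm_+)^\top R_+^{-1}(\bz-\bm_+)
 =(\bz-\bm)^\top R^{-1}(\bz-\bm)+\alpha ru^2-2\beta ru+\beta^2\,\bx^\top R_+\bx.
\]
The decrease in $\Phi$, divided by $r$, therefore equals
\[
 2\beta u-\alpha u^2+\frac{\alpha-\beta^2\kappa}{1+\alpha\kappa}
 \ =\ \alpha(1-u^2)+2\beta u-\frac{\alpha^2+\beta^2}{1/\kappa+\alpha}.
\]
This is at least $q_{\alpha,\beta}(u)$, because $1/\kappa+\alpha\ge1+\alpha>0$.
\end{proof}

\section{Finite Lotteries}\label{app:finite}

This appendix is not needed for the theorems. Assume $\norm{\bs},\norm{\bb}\le1$. Round $t$ has finitely many possible successor states, so the learner can compute a number $M_t$ with $0\le\ell_t+864\,\Phi_{t+1}\le M_t$ for all such pairs and all outcomes. Once the agent and the branch of \eqref{eq:probe} are fixed, this quantity is a step function of $U\in(-1,1)\setminus\{0\}$ with at most four jumps. Split $[-1,1]$ into $2N_t$ equal cells and round $U$ to the midpoint of its cell. The conditional expectation changes by at most $2M_t/N_t$. If $N_t\ge2M_t\,t(t+1)$, these errors sum to at most $1$. Each price is then drawn from a finite set, and the regret from the adversarial start is at most $3456\sqrt d+1$.

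\end{document}
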